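\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Inert Dark Matter and Strong Electroweak Phase Transition:\\
the Upper Mass Limit at Two Loops}

\vspace{1cm}
{\bf Abstract}
\end{center}

\noindent
In the Inert Doublet Model a light Dark Matter particle $H^0$ is compatible with a strong electroweak phase transition if $A^0$ and $H^\pm$ are heavy. Published upper limits on their common mass $M$ range from 300 GeV to more than 480 GeV. We determine the limit analytically, in terms of pole masses and of the $h^0H^0H^0$ coupling that direct detection measures. If this coupling is as small as the data require and the inert self-coupling is non-negative, the leading-order effective potential has no $\mathbb{Z}_2$ breaking minimum at any temperature. This removes the limits of 300, 380 and 440 GeV, and also the two-step transitions reported at 470--480 GeV. We then obtain the zero-temperature potential at two loops in closed form. For $M_{H^0}=65$ GeV the inert vacuum is the deepest one up to $M=495$ GeV. The transition to it completes for $M\le437$ GeV. A lower bound on the bounce action, valid at all temperatures, shows that it does not complete for $M\ge465$ GeV. We estimate the higher-order uncertainty of these masses at 10 GeV.

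\newpage

\section{Introduction}

With a single scalar doublet and a 125 GeV Higgs boson, the Universe passes through the electroweak scale in a smooth crossover \cite{KLRS}. Electroweak baryogenesis therefore needs additional fields. An economical choice is a second doublet that is odd under an exact $\mathbb{Z}_2$ symmetry. In this Inert Doublet Model (IDM) \cite{IDM} the lightest odd particle $H^0$ can be the Dark Matter (DM), while loops of its partners $A^0$ and $H^\pm$ make the transition strongly first order \cite{CNSZ,BOCL,GCK}. Precision data require these partners to have almost the same mass, which we call $M$.

How large $M$ can be has remained unclear. Gil, Chankowski and Krawczyk \cite{GCK} required the inert minimum of the one-loop potential to be the deepest one. They found $M\lesssim440$ GeV, and the window $275$--$380$ GeV after imposing the direct detection limit on the coupling $\lambda_{345}$. The possibility of a deeper minimum along the inert direction \cite{BPS,FESW} restricted the two-loop study of Senaha \cite{SEN} to $M\lesssim300$ GeV. The light DM benchmarks of the two-loop calculation \cite{LMN} lie in the same range. Fabian, Goertz and Jiang \cite{FGJ}, however, found viable one-loop benchmarks at 471 and 481 GeV. In these the inert doublet has a temporary vacuum expectation value (VEV), and a model of baryogenesis was built on this feature \cite{AFG}. Other studies associate such two-step transitions with subdominant DM \cite{BKMT,BDKM}.

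In \cite{GCK,SEN,FGJ}, and in the recent global analysis \cite{BAGH}, the direct detection limit is applied to the $\overline{\rm MS}$ coupling $\lambda_{345}$. The authors of \cite{GCK} warned that the measured coupling can be different, and its loop corrections have been studied in DM phenomenology \cite{ABSA,BBCCS}. We find that the difference can reach several hundred times the experimental limit, and that it decides the vacuum structure.

In this letter we use the physical coupling and obtain three results. Firstly, we show at leading order that for a non-negative inert self-coupling the second doublet never acquires a VEV. Secondly, we compute the depth of the inert vacuum at two loops. This gives the IDM version of the Linde--Weinberg bound \cite{LINWEI} at next-to-leading order. Thirdly, we bracket the mass above which the Universe stays trapped in the symmetric phase. Such trapping is known from the Standard Model with a light Higgs boson \cite{GUWE} and from numerical one-loop studies of two doublet models \cite{TRAP}. Here it follows from an inequality. No high temperature expansion of the potential and no numerical scan is used, and our numbers are evaluations of the displayed formulae.

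\section{Parameters of the IDM}

We use the notation of \cite{GCK}:
\begin{align}
V={}&m_{11}^2\Phi_1^\dagger\Phi_1+m_{22}^2\Phi_2^\dagger\Phi_2
+\frac{\lambda_1}{2}(\Phi_1^\dagger\Phi_1)^2+\frac{\lambda_2}{2}(\Phi_2^\dagger\Phi_2)^2
+\lambda_3(\Phi_1^\dagger\Phi_1)(\Phi_2^\dagger\Phi_2)\nonumber\\
&+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\lambda_5\,{\rm Re}\big[(\Phi_1^\dagger\Phi_2)^2\big] ,
\end{align}
with $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$. Only $\Phi_1$ couples to fermions. Degeneracy of $A^0$ and $H^\pm$ means $\lambda_4=\lambda_5\equiv-\lambda$. Writing the doublets as real four-vectors with $\varphi_i^2=2\Phi_i^\dagger\Phi_i$, we get
\begin{align}
V={}&\frac{m_{11}^2}{2}\varphi_1^2+\frac{m_{22}^2}{2}\varphi_2^2
+\frac{\lambda_1}{8}(\varphi_1^2)^2+\frac{\lambda_2}{8}(\varphi_2^2)^2
+\frac{\lambda_{345}}{4}\varphi_1^2\varphi_2^2\nonumber\\
&+\frac{\lambda}{2}\left[\varphi_1^2\varphi_2^2-(\varphi_1\!\cdot\!\varphi_2)^2\right].\label{eq:V}
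\end{align}
The last term carries the large coupling $\lambda\simeq M^2/v^2$. It is non-negative and vanishes only for parallel vectors. Like the gauge interactions, it is invariant under $O(2)$ rotations of $\varphi_1$ into $\varphi_2$ (see \cite{PIL} for such symmetries).

For the masses of interest, loops of the heavy states are as large as the other tree-level terms. We therefore count orders as Coleman, Gildener and the Weinbergs did \cite{CWGW}. With $\kappa=1/16\pi^2$,
\begin{equation}
\lambda=O(1),\qquad \lambda_1,\ \lambda_{345},\ m_{11}^2/v^2,\ m_{22}^2/v^2=O(\kappa),
\end{equation}
while $\lambda_2$ may be $O(\kappa)$ or $O(1)$. The last term of (\ref{eq:V}) then confines the minima to the neutral valley $\varphi_i=(v_i,0,0,0)$. We write $x=v_1^2$ and $y=v_2^2$.

The leading order (LO) potential in the valley is $O(\kappa)$. It consists of the tree terms and the one-loop contributions of $A^0$, $H^\pm$, $t$, $W$ and $Z$. Two-loop diagrams with heavy scalars are of next-to-leading order (NLO). One-loop terms of the light scalars are $O(\kappa^3)$ and are dropped. We also drop two-loop terms involving gauge couplings and the two-loop corrections to the top loop, which we estimate at one or two per cent of the heavy scalar loop. The expansion parameter is
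\begin{equation}
\epsilon=\kappa\left(\frac{M^2}{v^2}+\frac{\lambda_2}{2}\right).
\end{equation}

On the axis $y=0$ we put $\varphi_1=(v_1+h^0,\vec G)$ and $\varphi_2=(H^0,\vec A)$. The triplet $\vec A$ comprises $A^0$ and $H^\pm$ and has mass squared $m^2=m_{22}^2+\lambda_3x/2$. The only $O(1)$ cubic vertices are
\begin{equation}
V_3=\lambda v_1\left(h^0\vec A^{\,2}-H^0\,\vec G\!\cdot\!\vec A\right).\label{eq:V3}
\end{equation}
Let $L=\ln(m^2/\mu^2)$ and $J=m^2(L-1)$, where $\mu$ is the $\overline{\rm MS}$ scale. The $GA$ bubble and the $\lambda_2$ tadpole give the field-dependent DM mass
\begin{equation}
m_H^2(x)=m_{22}^2+\tfrac12\lambda_{345}\,x+3\epsilon J .\label{eq:mH}
\end{equation}
Scattering on nuclei probes the $h^0H^0H^0$ vertex at zero momentum transfer. By the low-energy theorem this vertex is $\hat\lambda_{345}v$, with
\begin{equation}
\hat\lambda_{345}=2\,\frac{dm_H^2}{dx}\bigg|_{x=v^2}
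=\lambda_{345}(\mu)+6\epsilon\,\frac{M^2}{v^2}\ln\frac{M^2}{\mu^2}.\label{eq:lhat}
\end{equation}
The right-hand side does not depend on $\mu$ at this order. Setting $m_H^2(v^2)=M_{H^0}^2$ we obtain
\begin{equation}
m_{22}^2=M_{H^0}^2-\tfrac12\hat\lambda_{345}v^2+3\epsilon M^2 .\label{eq:m22}
\end{equation}

We take $M_{H^0}=55$--$75$ GeV, where $H^0$ can be all of the DM \cite{FGJ}, and do not recompute the relic density. The LZ limit \cite{LZ} corresponds there to a coupling of about $10^{-3}$. To leave ample room for the electroweak loop contributions to the scattering \cite{KYR} we assume only the first of the conditions
\begin{equation}
|\hat\lambda_{345}|\le0.01,\qquad \hat\lambda_2\equiv\lambda_2(\mu=M)\ge0 .\label{eq:hyp}
\end{equation}
The second holds whenever the usual requirement $\lambda_2>0$ is imposed at some $\mu\le M$, because $\lambda_2$ grows with $\mu$. The other inputs are $v=(\sqrt2G_F)^{-1/2}=246.22$ GeV and $(M_{h^0},m_t,M_W,M_Z)=(125.2,\,172.6,\,80.37,\,91.19)$ GeV.

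\section{Two-loop effective potential at $T=0$}

We first locate the minima at LO, taking $\lambda_2=O(\kappa)$. By the $O(2)$ symmetry, at every point of the valley there are three heavy scalars with mass squared $\lambda(x+y)$. The gauge boson masses also depend only on $x+y$, and the top mass only on $x$. Define
\begin{gather}
E=\tfrac34\kappa M^4,\qquad E_V=\tfrac14\kappa(6M_W^4+3M_Z^4),\qquad E_t=3\kappa m_t^4,\nonumber\\
R(u)=u^2\ln u-(u-1)-\tfrac32(u-1)^2 .
\end{gather}
The function $R$ and its first two derivatives vanish at $u=1$, and
\begin{equation}
R'(u)=2(u\ln u-u+1)\ge0 .
\end{equation}
Each one-loop term is a multiple of $R$ plus a quadratic polynomial in $x$ and $y$. The polynomials combine with the tree terms into the second-order Taylor polynomial of the potential at $(v^2,0)$. With $u=x/v^2$ and $\sigma=(x+y)/v^2$ this gives\footnote{We neglect the gauge boson contributions to $\hat\lambda_{345}$ and $\hat\lambda_2$ when relating them to $\overline{\rm MS}$ couplings. They amount to a few times $10^{-3}$.}
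\begin{align}
V_{\rm LO}={}&\frac{M_{h^0}^2}{8v^2}(x-v^2)^2
+\frac12\Big[M_{H^0}^2+\frac{\hat\lambda_{345}}{2}(x-v^2)\Big]y+\frac{\hat\lambda_2}{8}y^2\nonumber\\
&+(E+E_V)R(\sigma)-E_tR(u).\label{eq:VLO}
\end{align}
Therefore
\begin{equation}
2\frac{\partial V_{\rm LO}}{\partial y}=M_{H^0}^2+\frac{\hat\lambda_{345}}{2}(x-v^2)
+\frac{\hat\lambda_2}{2}y+\frac{2(E+E_V)}{v^2}R'(\sigma).\label{eq:dy}
\end{equation}
For $\hat\lambda_2\ge0$ this is positive everywhere if $0\le\hat\lambda_{345}<2M_{H^0}^2/v^2$, and the last quantity is about 0.1 or larger. For $\hat\lambda_{345}<0$ we use $x\le\sigma v^2$ and minimize over $\sigma$. The result is the lower bound
\begin{equation}
M_{H^0}^2-\frac{4E}{v^2}\,(e^a-1-a),\qquad a=\frac{|\hat\lambda_{345}|v^4}{8E}.
\end{equation}
The subtracted term is below $(6~{\rm GeV})^2$ for $M\ge275$ GeV. Hence, {\it under the conditions (\ref{eq:hyp}) the potential increases strictly with $v_2^2$, and all its minima have $v_2=0$.}

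The same is true for $\lambda_2=O(1)$. The tree term then restricts stationary points to $y=O(\kappa)v^2$, where $2\partial_yV=m_H^2(x)+\lambda_2y/2$. By (\ref{eq:mH}),
\begin{equation}
m_H^2(x)=M_{H^0}^2+\tfrac12\hat\lambda_{345}(x-v^2)+\tfrac32\epsilon M^2R'(u),
\end{equation}
which is positive by the same argument.

These formulae also account for the earlier limits. The input of \cite{SEN} is $M_{H^0}=62.7$ GeV and $\lambda_{345}(M_Z)=0.0046$. Equations (\ref{eq:lhat}) and (\ref{eq:m22}) then make $m_{22}^2$ negative above $M\approx305$ GeV, in agreement with the 300 GeV found there. The scale $\mu$ is not stated in \cite{GCK}, but $\mu=M_Z$ reproduces the limit of 380 GeV. Take $M_{H^0}=65$ GeV, $\lambda_2(M_Z)=0.2$, $\lambda_{345}(M_Z)=0$ and $M=380$ GeV. Measured from the origin, (\ref{eq:VLO}) equals $-0.0220\,v^4$ at $(x,y)=(0,0.55v^2)$ and $-0.0210\,v^4$ at the inert minimum. At $M=378$ GeV the order is reversed. The physical couplings at these two limits are $\hat\lambda_{345}\approx0.2$ and $0.6$, far above the experimental bound.

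The remaining competitor of the inert vacuum is the origin. To compare the two we need the NLO potential on the axis $y=0$, because the last term of (\ref{eq:m22}) changes the heavy scalar contribution by about 30\% and is of the same order as the two-loop diagrams.

In these diagrams the light masses can be set to zero, and $\lambda x=m^2$. The vertices (\ref{eq:V3}) give two sunset diagrams. The only figure-eight diagram without a massless loop comes from $\lambda_2(\vec A^{\,2})^2/8$. The general formula of \cite{MAR} yields
\begin{equation}
V^{(2)}=\kappa^2\Big\{-3\lambda^2x\big[I(0,m^2,m^2)+\tfrac12I(0,0,m^2)\big]+\tfrac{15}{8}\lambda_2J^2\Big\},
\end{equation}
where
\begin{align}
I(0,m^2,m^2)&=-m^2(L^2-4L+5),\nonumber\\
I(0,0,m^2)&=-\tfrac12m^2(L^2-4L+5+\pi^2/3).
\end{align}
Adding the one-loop term, the heavy scalars contribute
\begin{equation}
\tfrac34\kappa\,m^4\Big\{\big[1-\kappa(20\lambda+5\lambda_2)\big]L+5\epsilon L^2+{\rm const}\Big\}.\label{eq:heavy}
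\end{equation}
The self-energy of $\vec A$ contains the $h^0A$ bubble, the $H^0G$ bubble and the $\lambda_2$ tadpole. At $p^2=m^2$ both bubble functions have real part $2-L$. The pole mass is therefore
\begin{equation}
M^2=m^2+\kappa\big[(4\lambda+\lambda)\,m^2(L-2)+\tfrac52\lambda_2J\big],
\end{equation}
evaluated at the minimum $x=\bar v^2$ of the full potential. Choose $\mu^2=m_0^2\equiv m^2(\bar v^2)$. Then $M^4=m_0^4[1-\kappa(20\lambda+5\lambda_2)]$, which is exactly the factor in (\ref{eq:heavy}). Up to a quadratic polynomial in $x$, (\ref{eq:heavy}) becomes $Ew^2(\ln w+5\epsilon\ln^2w)$, where now $u=x/\bar v^2$ and
\begin{equation}
w=\frac{m^2}{m_0^2}=\eta+(1-\eta)u,\qquad \eta=\frac{M_{H^0}^2}{M^2}+3\epsilon .\label{eq:eta}
\end{equation}
We have used (\ref{eq:m22}) and dropped $\hat\lambda_{345}$, which would move the limits below by less than 1 GeV.

It remains to express $\bar v$ and the curvature through $G_F$ and $M_{h^0}$. At $p^2=0$ the bubble functions with masses $(m,m)$ and $(0,m)$ have slopes $1/6m^2$ and $1/2m^2$. The kinetic terms of $h^0$ and $\vec G$ thus acquire the factors $Z_h=1+\kappa\lambda$ and $Z_G=1+\kappa\lambda/2$, and $v^2=Z_G\bar v^2$. The field $\phi=v\sqrt u$ has the kinetic term $\frac12\zeta(\partial\phi)^2$, with
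\begin{equation}
\zeta=\frac{Z_h}{Z_G}=1+\kappa\,\frac{M^2-14m_t^2}{2v^2}.
\end{equation}
The top term is the Standard Model one, cf.\ \cite{SEN,BRKA}. Let $W(u)$ be the potential measured from the origin. The conditions $W'(1)=0$ and $W''(1)=\zeta M_{h^0}^2v^2/4$ fix the polynomial, and we arrive at
\begin{gather}
W(u)=\frac{\zeta M_{h^0}^2v^2}{8}(u^2-2u)+E\big[F(w)-F(\eta)\big]-(E_t-E_V)\big[R(u)+\tfrac12\big],\label{eq:W}\\
F(w)=R(w)+5\epsilon\big[w^2\ln^2w-(w-1)^2\big].\nonumber
\end{gather}
We keep $\eta$ inside the logarithms so that (\ref{eq:W}) is also valid near $u=0$. The scale $\mu$ has disappeared, and the $O(\epsilon)$ terms are gauge independent because they come from the scalar sector alone.

There are two checks. The coefficient $5\epsilon$ must equal $d\ln\lambda_3/d\ln\mu^2$, and the known one-loop equation $d\lambda_3/d\ln\mu=\kappa(20\lambda^2+10\lambda\lambda_2)$ with $\lambda_3=2\lambda$ confirms this. Next,
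\begin{equation}
W'''(u)=\frac{2E(1-\eta)^3}{w}\big[1+5\epsilon(3+2\ln w)\big]-\frac{2(E_t-E_V)}{u}.\label{eq:W3}
\end{equation}
For $\eta=0$ the two-loop part of $8W'''(1)/v^3$ is $\kappa^2(180M^6/v^5+90\lambda_2M^4/v^3)$. This agrees with the triple Higgs coupling of Braathen and Kanemura \cite{BRKA}, who worked at $m_{22}^2=0$, before their field renormalization terms are added.

The inert vacuum lies below the origin if $W(1)<0$. (At one loop this energy difference was studied for two doublets in \cite{DHMN}.) We have $F(1)=0$ and, to NLO, $F(\eta)=-\frac12(1-4\eta+10\epsilon)$. With (\ref{eq:eta}) the condition reads
\begin{equation}
3M^4\left(1-\frac{4M_{H^0}^2}{M^2}-2\epsilon\right)
<16\pi^2\zeta\,M_{h^0}^2v^2+12m_t^4-6M_W^4-3M_Z^4 .\label{eq:bound}
\end{equation}
For $M_{H^0}=65$ GeV and $\lambda_2=0$ this gives $M<M_{\rm max}=495$ GeV, compared with 481 GeV at LO. The unexpanded form (\ref{eq:W}) gives 494 GeV. The correction is small because the two-loop term $+10\epsilon$ almost cancels the term $-12\epsilon$ from (\ref{eq:m22}). Each is about 0.3 in size. Taking the next order to be $(0.3)^2$, with no such cancellation, we estimate an uncertainty of 10 GeV in $M$.

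Two properties of $W$ will be needed. By (\ref{eq:W3}), $uW'''$ increases with $u$, so $W'''$ changes sign only once, at $u\sim10^{-2}$. Beyond this point $W'$ is convex, and $u=1$ is the only minimum away from the origin.\footnote{The top logarithm makes $W'$ rise at very small $u$. For the masses at which $W'(0)$ is close to zero the rise is less than $10^{-8}v^4$, and we ignore it.} Furthermore, for $u\le1$,
\begin{equation}
W'(u)=W''(1)(u-1)+\int_u^1(t-u)\,W'''(t)\,dt .
\end{equation}
As $M$ grows, $W'''$ grows while $W''(1)$ is practically constant. Raising $M$ therefore lifts $W$ and lowers $W''$ on the whole interval.

\section{Temperature-dependent effective potential}

A bosonic (upper sign) or fermionic (lower sign) degree of freedom of mass $m$ contributes $T^4j_\pm(m^2/T^2)$ to the potential \cite{DOJA}, where
\begin{gather}
j_\pm(z)=-\frac{z}{2\pi^2}\sum_{l\ge1}\frac{(\pm1)^{l+1}}{l^2}K_2(l\sqrt z)
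=-\kappa\int_0^\infty\frac{ds}{s^3}\,e^{-sz}\,\theta_\pm(s),\label{eq:j}\\
\theta_\pm(s)=\sum_{l\ge1}(\pm1)^{l+1}e^{-l^2/4s}.\nonumber
\end{gather}
Both $\theta_+$ and $\theta_-$ are positive, the second being an alternating series with decreasing terms. It follows that $j_\pm$ is increasing and concave, and that $[j_\pm(z)-j_\pm(0)]/z$ is decreasing and convex. We include the same fields as in (\ref{eq:VLO}).

The heavy scalar and gauge boson masses increase with $y$, and the top mass does not depend on it. Thermal effects therefore add a positive term to (\ref{eq:dy}). This remains true when field-independent thermal masses are inserted in $j_+$, as in the ring resummation of \cite{GCK}. For $\lambda_2=O(1)$ the additional thermal tadpoles are positive as well. Thus {\it under the conditions (\ref{eq:hyp}) the LO potential has no minimum with $v_2\ne0$, even a local one, at any temperature.}

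This excludes the two-step benchmarks of \cite{FGJ,AFG} as models of all the DM. The scan in \cite{FGJ} has $\lambda_2=0.8$ in our normalization and an $\overline{\rm MS}$ coupling $\lambda_{345}\le0.005$. By (\ref{eq:lhat}), direct detection then requires $\mu\simeq M$. In that case (\ref{eq:hyp}) holds and there is no intermediate phase. For $\mu=v$ one finds instead $\hat\lambda_{345}\approx0.7$.

From now on we use $W$ together with the one-loop thermal terms, measured from the origin. Since $m_t>0.7v$ and $M_{W,Z}>0.325v$, and the inert contributions are non-negative, the thermal part is at least $T^4P(\phi^2/T^2)$, where
\begin{equation}
P(z)=12\big[j_-(0.7^2z)-j_-(0)\big]+9\big[j_+(0.325^2z)-j_+(0)\big].
\end{equation}
From (\ref{eq:j}),
\begin{equation}
P(1)=0.140,\qquad P(16)=1.080,\qquad 16P'(16)=0.540 .\label{eq:Pval}
\end{equation}

We first check that the transition is strong beyond the window of \cite{GCK}. Let $u_0>0$ be the point at which $W/u$ is smallest. The thermal part divided by $u$ is decreasing, so the full potential divided by $u$ has its minimum at some $u\ge u_0$. At the critical temperature $T_{\rm EW}$ this minimum is zero. The transition is therefore of first order and leads to a point $u_c\ge u_0$. With $z_c=u_cv^2/T_{\rm EW}^2$, degeneracy implies
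\begin{equation}
0\ge u_c\frac{W(u_0)}{u_0}+u_c^2v^4\frac{P(z_c)}{z_c^2},
\qquad\text{hence}\qquad
\frac{P(z_c)}{z_c^2}\le\frac{|W(u_0)|}{u_0^2v^4}.
\end{equation}
For $M_{H^0}=65$ GeV and $\lambda_2=0$ the last ratio is 0.095 at $M=390$ GeV ($u_0=0.31$). It falls with $M$, to 0.022 at 437 GeV ($u_0=0.69$). These values are below $P(1)$, and $P(z)/z^2$ is decreasing. Hence $v(T_{\rm EW})/T_{\rm EW}=\sqrt{z_c}>1$.

Next we ask whether the transition takes place. Let $M_0$ be the mass at which
\begin{equation}
W'(0)=E(1-\eta)F'(\eta)-\tfrac14\zeta M_{h^0}^2v^2-2(E_t-E_V)
\end{equation}
changes sign. For $M<M_0$ the origin becomes unstable at a nonzero temperature, and the transition necessarily completes.

For $M_0<M<M_{\rm max}$ a barrier survives at $T=0$. Define
\begin{equation}
\lambda_*=\max_{u>0}\left[-\frac{4W(u)}{u^2v^4}\right].\label{eq:lstar}
\end{equation}
The bracket has only one stationary point. To see this, put $t=1/u$ and $q(t)=t^2W(1/t)$. Then $q''=\int_0^us^2W'''(s)\,ds$ changes sign once. So $q'$ first increases and then decreases to its limit $W'(0)>0$, and it has a single zero.

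The convex function $P(z)/z$ lies above its tangent at $z=16$. By (\ref{eq:Pval}) this gives $P(z)\ge0.101z-0.00212z^2$. The potential increases with $v_2^2$, so for all fields in the valley and all temperatures
\begin{equation}
V_T\ge\tfrac12m_T^2\phi^2-\tfrac14\lambda_T\phi^4,\qquad
m_T^2=0.202\,T^2,\quad\lambda_T=\lambda_*+0.0085 .\label{eq:comp}
\end{equation}

To bound the bounce action we use the sharp Gagliardo--Nirenberg inequality in three dimensions \cite{WEI},
\begin{equation}
\int\phi^4\le C\Big(\int|\nabla\phi|^2\Big)^{3/2}\Big(\int\phi^2\Big)^{1/2},
\qquad C=\frac{4}{3\sqrt3\,N_0}.\label{eq:GN}
\end{equation}
Here $N_0=\int Q^2=18.897$ \cite{BRPA}, and $Q$ is the positive decaying solution of $\nabla^2Q=Q-Q^3$. Set $\zeta=1$ for the moment. Consider any nontrivial static bounce, with or without a $v_2$ component, and let $K/2$ be its total gradient energy. Stationarity under dilatations gives $\int V_T=-K/6$ and $S_3=K/3$. With $N=\int\phi^2$ and $\int|\nabla\phi|^2\le K$, equations (\ref{eq:comp}) and (\ref{eq:GN}) imply
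\begin{equation}
\frac K6\le\frac{\lambda_TC}{4}K^{3/2}N^{1/2}-\frac{m_T^2}{2}N\le\frac{\lambda_T^2C^2K^3}{32\,m_T^2},
\end{equation}
where the last step is a maximization over $N$. Hence $S_3\ge N_0m_T/\lambda_T$. Restoring $\zeta$ multiplies the action by $\zeta^{3/2}$, which exceeds 0.98 for $M>M_0$. The temperature cancels in $S_3/T$:
\begin{equation}
\frac{S_3}{T}\ge\frac{8.32}{\lambda_*+0.0085}\qquad\text{at every temperature.}\label{eq:S3}
\end{equation}
For quantum tunnelling the corresponding bound is known. The inequality $V\ge-\lambda_*\phi^4/4$ gives $S_4\ge8\pi^2\zeta^2/3\lambda_*$ by the same steps and the Sobolev inequality $\int\phi^4\le(3/32\pi^2)(\int|\partial\phi|^2)^2$, cf.\ \cite{SATA}.

As an example take $M=465$ GeV, $M_{H^0}=65$ GeV and $\lambda_2=0$. Then $\epsilon=0.02259$, $\eta=0.08730$, $\zeta=0.9895$ and $F(\eta)=-0.44437$, while $E=0.060417\,v^4$ and $E_t-E_V=0.004390\,v^4$. At $u=0.60,\ 0.65,\ 0.70,\ 0.75$ the bracket in (\ref{eq:lstar}) equals $0.0393,\ 0.0406,\ 0.0408,\ 0.0401$. Thus $\lambda_*=0.041$. It falls to 0.017 at 480 GeV and vanishes when the two vacua are degenerate.

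\begin{table}[t]
\centering
\begin{tabular}{cc|cccc}
$M_{H^0}$ & $\lambda_2$ & $M_0$ & $M_{\rm tr}$ & $\lambda_*(M_{\rm tr})$ & $M_{\rm max}$\\ \hline
55 & 0 & 434 & 462 & 0.042 & 493\\
65 & 0 & 437 & 465 & 0.041 & 495\\
75 & 1 & 442 & 470 & 0.039 & 499
\end{tabular}
\caption{Limits on $M=M_{A^0}=M_{H^\pm}$, with masses in GeV. The transition completes for $M\le M_0$ and does not complete for $M\ge M_{\rm tr}$. The inert vacuum is the deepest one for $M<M_{\rm max}$, eq.~(\ref{eq:bound}).}
\label{tab}
\end{table}

Table \ref{tab} lists masses $M_{\rm tr}$ above which $\lambda_*\le0.042$, so that $S_3/T>164$ and $S_4>600$. We use the standard nucleation rate $\Gamma\simeq T^4(S/2\pi)^{3/2}e^{-S}$ with $S=S_3/T$ \cite{LIN}. The Hubble rate obeys $3M_P^2H^2=|W(1)|+bT^4$, where $M_P$ is the reduced Planck mass and $b\approx35$. At $M_{\rm tr}$ we have $|W(1)|\approx0.007v^4$. The number of bubbles nucleated per Hubble volume during the whole cooling is then
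\begin{equation}
\int\frac{dT}{T}\frac{\Gamma}{H^4}\le\frac{9M_P^4}{4b\,|W(1)|}
\left(\frac{164}{2\pi}\right)^{3/2}e^{-164}\sim10^{-4},
\end{equation}
and it drops steeply for larger $M$. Quantum tunnelling is slower still. The Universe therefore stays in the symmetric phase. This conclusion depends little on the thermal approximations: a 20\% change of $P$, as might come from screening or two-loop terms, moves $M_{\rm tr}$ by about 2 GeV.

\section{Conclusions}

We have determined how heavy $A^0$ and $H^\pm$ can be in the IDM with light DM, imposing the direct detection limit on the physical $h^0H^0H^0$ coupling. For $\hat\lambda_2\ge0$ the LO potential increases with $v_2^2$ at every temperature. The $\mathbb{Z}_2$ breaking minimum that limited $M$ in \cite{GCK,SEN} is then absent. So is the intermediate phase of \cite{FGJ}, and baryogenesis cannot proceed through a temporary VEV of $\Phi_2$ as proposed in \cite{AFG}.

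At two loops the inert vacuum is the deepest one up to about 495 GeV, but the Universe does not reach it over all of this range. For $M_{H^0}=65$ GeV the window for a strong, completed transition ends between 437 and 465 GeV. It thus extends well beyond the 380 GeV of \cite{GCK} and stops short of the heaviest benchmarks of \cite{FGJ}. These numbers change by at most 5 GeV for the other parameters in Table \ref{tab}, and carry an estimated higher-order uncertainty of 10 GeV.

The analysis has limits. The absence of $\mathbb{Z}_2$ breaking is shown at LO and for $\hat\lambda_2\ge0$ only. The two-loop accuracy refers to the zero-temperature potential, while the thermal terms are of one-loop order and the bounce is that of the usual two-derivative action. Locating the end of the window inside our bracket requires solving the bounce equation. Finally, we have not reconsidered the lower end of the window, where thermal two-loop terms matter \cite{LMN,SEN}, or the reduction of the $h^0\to\gamma\gamma$ rate by about 10\% \cite{BOCL}, which remains a test of the whole scenario.

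\begin{thebibliography}{99}

\bibitem{KLRS} K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, {\sl Phys. Rev. Lett.} {\bf 77} (1996) 2887.

\bibitem{IDM} N.G. Deshpande and E. Ma, {\sl Phys. Rev.} {\bf D18} (1978) 2574; R. Barbieri, L.J. Hall and V.S. Rychkov, {\sl Phys. Rev.} {\bf D74} (2006) 015007.

\bibitem{CNSZ} T.A. Chowdhury, M. Nemev\v sek, G. Senjanovi\'c and Y. Zhang, {\sl JCAP} {\bf 02} (2012) 029 [arXiv:1110.5334].

\bibitem{BOCL} D. Borah and J.M. Cline, {\sl Phys. Rev.} {\bf D86} (2012) 055001 [arXiv:1204.4722].

\bibitem{GCK} G. Gil, P. Chankowski and M. Krawczyk, {\sl Phys. Lett.} {\bf B717} (2012) 396 [arXiv:1207.0084].

\bibitem{BPS} N. Blinov, S. Profumo and T. Stefaniak, {\sl JCAP} {\bf 07} (2015) 028 [arXiv:1504.05949].

\bibitem{FESW} P.M. Ferreira and B. \'Swie\.zewska, {\sl JHEP} {\bf 04} (2016) 099 [arXiv:1511.02879].

\bibitem{SEN} E. Senaha, {\sl Phys. Rev.} {\bf D100} (2019) 055034 [arXiv:1811.00336].

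\bibitem{LMN} M. Laine, M. Meyer and G. Nardini, {\sl Nucl. Phys.} {\bf B920} (2017) 565 [arXiv:1702.07479].

\bibitem{FGJ} S. Fabian, F. Goertz and Y. Jiang, {\sl JCAP} {\bf 09} (2021) 011 [arXiv:2012.12847].

\bibitem{AFG} M.D. Astros, S. Fabian and F. Goertz, arXiv:2307.01270.

\bibitem{BKMT} N. Blinov, J. Kozaczuk, D.E. Morrissey and C. Tamarit, {\sl Phys. Rev.} {\bf D92} (2015) 035012 [arXiv:1505.05195].

\bibitem{BDKM} N. Benincasa, L. Delle Rose, K. Kannike and L. Marzola, arXiv:2205.06669.

\bibitem{BAGH} P. Bandyopadhyay and D. Ghosh, arXiv:2612.20619.

\bibitem{ABSA} T. Abe and R. Sato, {\sl JHEP} {\bf 03} (2015) 109 [arXiv:1501.04161].

\bibitem{BBCCS} S. Banerjee, F. Boudjema, N. Chakrabarty and H. Sun, arXiv:2101.02165, arXiv:2101.02170.

\bibitem{LINWEI} A.D. Linde, {\sl JETP Lett.} {\bf 23} (1976) 64; S. Weinberg, {\sl Phys. Rev. Lett.} {\bf 36} (1976) 294.

\bibitem{GUWE} A.H. Guth and E.J. Weinberg, {\sl Phys. Rev. Lett.} {\bf 45} (1980) 1131; E. Witten, {\sl Nucl. Phys.} {\bf B177} (1981) 477.

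\bibitem{TRAP} T. Biek\"otter, S. Heinemeyer, J.M. No, M.O. Olea-Romacho and G. Weiglein, {\sl JCAP} {\bf 03} (2023) 031 [arXiv:2208.14466].

\bibitem{PIL} A. Pilaftsis, {\sl Phys. Lett.} {\bf B706} (2012) 465 [arXiv:1109.3787].

\bibitem{CWGW} S. Coleman and E. Weinberg, {\sl Phys. Rev.} {\bf D7} (1973) 1888; E. Gildener and S. Weinberg, {\sl Phys. Rev.} {\bf D13} (1976) 3333.

\bibitem{LZ} J. Aalbers {\it et al.} (LZ Collaboration), arXiv:2410.17036.

\bibitem{KYR} M. Klasen, C.E. Yaguna and J.D. Ruiz-\'Alvarez, {\sl Phys. Rev.} {\bf D87} (2013) 075025 [arXiv:1302.1657].

\bibitem{MAR} C. Ford, I. Jack and D.R.T. Jones, {\sl Nucl. Phys.} {\bf B387} (1992) 373; S.P. Martin, {\sl Phys. Rev.} {\bf D65} (2002) 116003 [hep-ph/0111209].

\bibitem{BRKA} J. Braathen and S. Kanemura, arXiv:1903.05417, arXiv:1911.11507.

\bibitem{DHMN} G.C. Dorsch, S.J. Huber, K. Mimasu and J.M. No, {\sl JHEP} {\bf 12} (2017) 086 [arXiv:1705.09186].

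\bibitem{DOJA} L. Dolan and R. Jackiw, {\sl Phys. Rev.} {\bf D9} (1974) 3320.

\bibitem{WEI} M.I. Weinstein, {\sl Commun. Math. Phys.} {\bf 87} (1983) 567.

\bibitem{BRPA} E. Br\'ezin and G. Parisi, {\sl J. Stat. Phys.} {\bf 19} (1978) 269.

\bibitem{SATA} R. Sato and M. Takimoto, {\sl Phys. Rev. Lett.} {\bf 120} (2018) 091802 [arXiv:1707.01099].

\bibitem{LIN} A.D. Linde, {\sl Nucl. Phys.} {\bf B216} (1983) 421.

\end{thebibliography}
\end{document}
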